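\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}

\theoremstyle{remark}
\newtheorem{exa}[subsection]{Example}
\newtheorem{rem}[subsection]{Remark}

\DeclareMathOperator{\BOX}{Box}
\DeclareMathOperator{\orb}{orb}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Ehrhart $\delta$-Polynomials of Lawrence Polytopes]{Ehrhart $\delta$-Polynomials of Lawrence Polytopes and Orbifold Betti Numbers of Hypertoric Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
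We study which polynomials occur as Ehrhart $\delta$-polynomials of Lawrence polytopes or, equivalently, as orbifold Poincar\'e polynomials of hypertoric varieties. We show that a $\delta$-polynomial of degree $d$ satisfies $\delta_{i+1} \geq \delta_i/d$ and a parity condition. Conversely, every integer polynomial with constant term $1$ that satisfies the parity condition and $\delta_{i+1} \geq c\,\delta_i$ occurs, where $c$ depends only on $d$. We also determine all linear inequalities between the coefficients, extend Stapledon's inequalities to every pair of indices with optimal constants, and show that the second half of the coefficients can rise and fall in any pattern.
\end{abstract}

\maketitle

\section{Introduction}

Hypertoric varieties, which go back to Bielawski and Dancer \cite{BD}, are quaternionic counterparts of toric varieties. Hausel and Sturmfels \cite{HS} expressed their Betti numbers as $h$-numbers of matroids, and their orbifold cohomology was computed by Jiang and Tseng \cite{JT} and by Goldin and Harada \cite{GH}. Stapledon \cite{Sta} identified the orbifold Betti numbers with the coefficients of the Ehrhart $\delta$-polynomial of a Lawrence polytope, and derived inequalities between them. We will address the question of which sequences of numbers arise in this way.

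A \emph{configuration} of rank $d$ is a list $\B = (b_1, \ldots, b_n)$ of non-zero elements of a lattice $N$ of rank $d$, with repetitions allowed, that generates $N$. It is \emph{coloop free} if its matroid $M_{\B}$ has no element lying in every basis. The \emph{Lawrence polytope} $P_{\B}$ is the convex hull of the points $(b_i, e_i)$ and $(0, e_i)$ in $N_{\R} \times \R^n$, where $e_1, \ldots, e_n$ is the standard basis. Its \emph{Ehrhart $\delta$-polynomial} $\delta_{\B}(t) = \delta_0 + \delta_1 t + \cdots + \delta_d t^d$ is defined by
\[
\sum_{k \geq 0} \#\big( kP_{\B} \cap (N \times \Z^n) \big)\, t^k = \frac{\delta_{\B}(t)}{(1-t)^{n+d}}.
\]
A simple hyperplane arrangement $\mathcal{H}$ with co-normal vectors $\B$ determines a hypertoric variety $\mathcal{M}_{\mathcal{H}}$ of dimension $2d$.

\begin{theorem}\cite[Theorems 1.3 and 1.9]{Sta}\label{known}
We have $\delta_i = \dim_{\Q} H^{2i}_{\orb}(\mathcal{M}_{\mathcal{H}}, \Q)$ for all $i$. If $\B$ is coloop free, then $\delta_i \leq \delta_j$ for $i \leq j \leq d - i$.
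\end{theorem}

Each result below on $\delta_{\B}(t)$ is therefore also a result on orbifold Betti numbers. When $\B$ is unimodular, $\delta_{\B}(t)$ is the $h$-polynomial of $M_{\B}$. In that case further inequalities follow from the work of Brown and Colbourn \cite{BC}, Chari \cite{Cha} and Swartz \cite{Swa}, and the coefficients are log-concave by a theorem of Huh \cite{Huh}. In general, $\delta_{\B}(t)$ is the $h$-polynomial of an arithmetic matroid. Much less is known about these, and Lenz \cite[Section 4]{Len} has asked for stronger inequalities.

We say that an integer polynomial $\delta_0 + \cdots + \delta_d t^d$ satisfies the \emph{parity condition} if
\[
\delta_d \text{ is even}, \qquad \text{or} \qquad \delta_i \equiv \delta_{d-i} \pmod 2 \quad \text{for all } i.
\]
Our main result gives necessary conditions and sufficient conditions that differ only in the value of one constant.

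\begin{theorem}\label{main}
For each $d \geq 1$ there is a constant $c(d)$ with the following property. Let $\delta(t) = 1 + \delta_1 t + \cdots + \delta_d t^d$ be an integer polynomial, and set $\delta_0 = 1$.
\begin{enumerate}[\rm (1)]
\item If $\delta(t) = \delta_{\B}(t)$ for a coloop free configuration $\B$ of rank $d$, then $\delta(t)$ satisfies the parity condition and $\delta_{i+1} \geq \delta_i/d$ for $0 \leq i < d$.
\item If $\delta(t)$ satisfies the parity condition and $\delta_{i+1} \geq c(d)\, \delta_i$ for $0 \leq i < d$, then $\delta(t) = \delta_{\B}(t)$ for a coloop free configuration $\B$ of rank $d$.
\end{enumerate}
\end{theorem}

In particular, the parity condition is the only congruence restriction on $\delta_{\B}(t)$, to any modulus.

The polynomial $\delta_{\B}(t)$ carries the same information as the Ehrhart polynomial of the zonotope $[0,b_1] + \cdots + [0,b_n]$ (see Section \ref{inequalities}, and also \cite{Dal, DM}). Beck, Janssen and Jochemko \cite{BJJ} classified the Ehrhart polynomials of lattice zonotopes of dimension $2$, and of those of dimension $3$ with no interior lattice point. We obtain the following result in every dimension.

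\begin{cor}\label{zonotope}
For each $d \geq 1$ there is a constant $c'(d)$ with the following property. An integer polynomial $E(x) = \sum_{i=0}^d E_i x^i$ with $E_0 = 1$ and $E_{i+1} \geq c'(d) E_i$ for $0 \leq i < d$ is the Ehrhart polynomial of a lattice zonotope if and only if $E(1)$ is even or $E(x+1) \equiv E(x)$ in $\mathbb{F}_2[x]$.
\end{cor}

We next describe all linear inequalities satisfied by $\delta_{\B}(t)$. Write $[k] = 1 + t + \cdots + t^{k-1}$. For a possibly empty partition $\lambda = (\lambda_1, \ldots, \lambda_{\ell})$ of size $|\lambda| \leq d$, set
\[
p_{\lambda}(t) = [\lambda_1 + 1] \cdots [\lambda_{\ell} + 1], \qquad q_{\lambda}(t) = t^{d - |\lambda|} p_{\lambda}(t).
\]

\begin{theorem}\label{hull}
Let $d, r \geq 1$. The closed convex hull of the polynomials $\delta_{\B}(t)$, as $\B$ varies over the coloop free configurations of rank $d$ with at most $d + r$ elements, is the polyhedron
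\[
\conv \{ q_{\lambda} \mid |\lambda| = d \} + \cone \{ q_{\lambda} \mid |\lambda| < d \},
\]
where $\lambda$ varies over partitions with at most $r$ parts. Moreover, each such $\delta_{\B}(t)$ is a sum of $\delta_d$ of these polynomials $q_{\lambda}$, with repetitions allowed, exactly one of which has $|\lambda| = d$.
\end{theorem}

The polyhedron is the same for all $r \geq d$, so this also covers the case of an unrestricted number of elements. The decomposition of $\delta_{\B}(t)$ comes from combining a formula in \cite{Sta} with Chari's ear decomposition of matroid complexes \cite{Cha}. The theorem should be compared with the description by Beck, Jochemko and McCullough \cite{BJM} of the convex hull of the $\delta$-polynomials of all lattice zonotopes, which is a translated simplicial cone.

As a consequence, we extend the inequalities of Theorem \ref{known} to all pairs of indices and to all configurations.

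\begin{theorem}\label{pairs}
Let $\B$ be any configuration and let $s$ be the degree of $\delta_{\B}(t)$, so that $s = d$ if $\B$ is coloop free. Then
\[
\delta_i \leq \max \left\{ 1, \binom{s}{i} \Big/ \binom{s}{j} \right\} \delta_j \qquad \text{for } 0 \leq i \leq j \leq s.
\]
The constant is best possible for every $s$, $i$ and $j$.
\end{theorem}

For $i < j$, the constant equals $1$ precisely in Stapledon's range $i + j \leq s$. For $h$-vectors of matroids, the case $j = s$ follows from \cite[Section 6]{Swa}. The next result shows that Huh's theorem has no analogue for general configurations.

\begin{theorem}\label{patterns}
Let $d \geq 2$, and for each $i$ with $\lceil d/2 \rceil < i \leq d$ choose one of the relations $\delta_{i-1} < \delta_i$, $\delta_{i-1} = \delta_i$ and $\delta_{i-1} > \delta_i$. There is a coloop free configuration of rank $d$ with $d + 2$ elements that satisfies all the chosen relations, as well as $\delta_0 < \delta_1 < \cdots < \delta_{\lceil d/2 \rceil}$.
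\end{theorem}

\begin{exa}
In $\Z^2$, the configurations $((1,0),(0,1),(1,3))$ and $((1,0),(0,1),(1,2))$ have $\delta$-polynomials $1 + t + 3t^2$ and $1 + t + 2t^2$. The Lawrence polytope of their direct sum has dimension $9$, and its $\delta$-polynomial $1 + 2t + 6t^2 + 5t^3 + 6t^4$ is not unimodal.
\end{exa}

One might hope that the linear inequalities and the parity condition together characterize the $\delta$-polynomials. Our last theorem shows that this fails in every rank $d \geq 3$.

\begin{theorem}\label{sparse}
Fix $d \geq 3$ and $\varepsilon, R > 0$. As $T \to \infty$, the configurations of rank $d$ with $\delta_1 = T$, $\delta_2 \leq (d - 1 - \varepsilon)T$ and $\delta_i \leq RT$ for all $i$ have only $O(T^{d-2})$ distinct $\delta$-polynomials.
\end{theorem}

\begin{rem}
Let $1 \leq c_1 < c_2 < d - 1$. The number of integer sequences with $\delta_0 = 1$, $\delta_1 = T$, $\delta_d$ even and $c_1 \delta_i \leq \delta_{i+1} \leq c_2 \delta_i$ for $1 \leq i < d$ has order $T^{d-1}$. These sequences are non-decreasing, so they lie in the polyhedron of Theorem \ref{hull}, already for $r = 1$. By Theorem \ref{sparse}, almost none of them occurs. Hence $c(d) \geq d - 1$, and no constant independent of $d$ works in Theorem \ref{main}. The constant produced by our proof is far larger than $d - 1$. We do not know the optimal value, and we do not classify the $\delta$-polynomials whose coefficients grow slowly.
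\end{rem}

The paper is organized as follows. In Section \ref{inequalities}, we prove Theorems \ref{hull}, \ref{pairs} and \ref{patterns} and the first part of Theorem \ref{main}. In Section \ref{construction}, we construct Lawrence polytopes with a prescribed $\delta$-polynomial, which gives the second part of Theorem \ref{main} and Corollary \ref{zonotope}, and we prove Theorem \ref{sparse}.

\section{Inequalities and Congruences for Lawrence Polytopes}\label{inequalities}

In this section we find the restrictions on $\delta_{\B}(t)$. Let $\B$ be any list of vectors in $\Z^d$. For a sublist $I$, let $m(I)$ be the greatest common divisor of the $|I| \times |I|$ minors of the matrix with columns $I$, with $m(\emptyset) = 1$. Thus $m(I) = 0$ if $I$ is dependent, and otherwise $m(I)$ is the order of the torsion subgroup of $\Z^d/\Z I$. Set
\[
E_{\B}(x) = \sum_{I \subseteq \B} m(I)\, x^{|I|}.
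\]
Stanley \cite[Theorem 2.2]{Stan} proved that $E_{\B}(x)$ is the Ehrhart polynomial of the zonotope $\sum_i [0, b_i]$. Define an automorphism $\tau$ of the group of integer polynomials of degree at most $d$ by
\[
\tau(E) = (1-t)^d E\big(t/(1-t)\big), \qquad \text{so that} \quad \tau\big(x^k (1+x)^{d-k}\big) = t^k.
\]

Now let $\B$ be a configuration. The lattice points of the cone over $P_{\B}$ with last coordinates $(k_1, \ldots, k_n)$ are the lattice points of $\sum_i [0, k_i b_i]$, and by Stanley's formula there are $\sum_I m(I) \prod_{b_i \in I} k_i$ of them. Multiplying by $t^{k_1 + \cdots + k_n}$ and summing gives $\sum_I m(I) t^{|I|}(1-t)^{-n-|I|}$. This is the known identity
\begin{equation}\label{transform}
\delta_{\B}(t) = \tau(E_{\B}).
\end{equation}

It follows that $\delta_{\B}(t)$ is multiplicative under direct sums, and is unchanged when a vector $kb$ is replaced by $|k|$ copies of $b$. If $b$ is a coloop, then $N = N' \oplus \Z b$, where $N'$ is generated by the remaining vectors. In that case deleting $b$ does not change $\delta_{\B}(t)$, and $\delta_d = 0$.

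For a matroid $M$ of rank $k$, let $h_M(t) = \sum_I t^{|I|}(1-t)^{k - |I|}$, summed over the independent sets. For an independent set $F$ of $M_{\B}$, let $\BOX(F)$ be the set of linear combinations of $F$ with all coefficients in the open interval $(0,1)$, with $\BOX(\emptyset) = \{0\}$. We will use Stapledon's formula \cite[Theorem 1.6]{Sta}
\begin{equation}\label{sectors}
\delta_{\B}(t) = \sum_{F} \#\big(\BOX(F) \cap N\big)\, t^{|F|}\, h_{M_{\B}/F}(t).
\end{equation}
The following lemma is the numerical form of Chari's ear decomposition \cite{Cha}. We include a proof in order to keep track of the number of parts.

\begin{lemma}\label{ears}
Let $M$ be a coloop free matroid of rank $k$ with $k + r$ elements, possibly with loops. Then $h_M(t)$ is a sum of polynomials $t^{k - |\lambda|} p_{\lambda}(t)$, where $|\lambda| \leq k$ and $\lambda$ has at most $r$ parts.
\end{lemma}

\begin{proof}
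We use induction on the number of elements, the empty matroid being trivial. The dual of $M$ has no loops. Let $S$ be one of its parallel classes, and let $s = |S|$. By duality, $M \smallsetminus S$ and $M/S$ are coloop free, and $M \smallsetminus S$ has rank $k - s + 1$ and nullity $r - 1$. If $S$ is independent in $M$, then $M/S$ has rank $k - s$ and nullity $r$.

Every circuit of $M$ that meets $S$ contains $S$. Hence a set not containing $S$ is independent if and only if its part outside $S$ is independent. This gives
\[
h_M(t) = [s]\, h_{M \smallsetminus S}(t) + t^s h_{M/S}(t),
\]
where the last term is omitted if $S$ is dependent. The result follows by induction.
\end{proof}

The examples in this section are direct sums of the following configurations.

\begin{lemma}\label{chain}
Let $k \geq 1$, and let $1 = u_0, u_1, \ldots, u_k$ be positive integers, each dividing the next. Then $\sum_j u_j t^j$ is the $\delta$-polynomial of a coloop free configuration of rank $k$ with $k + 1$ elements.
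\end{lemma}

\begin{proof}
Take the images $b_0, \ldots, b_k$ of the standard basis in the lattice $\Z^{k+1}/\Z(u_0, \ldots, u_k)$. They form a circuit. For a proper sublist $I$ we have $m(I) = \gcd\{u_j \mid b_j \notin I\}$, which equals $u_j$ for the least $j$ with $b_j \notin I$. Hence $E_{\B}(x) = \sum_j u_j x^j (1+x)^{k-j}$, and we apply \eqref{transform}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hull}]
Each contraction $M_{\B}/F$ in \eqref{sectors} is coloop free, of rank $d - |F|$ and nullity $n - d \leq r$. By Lemma \ref{ears}, $\delta_{\B}(t)$ is a sum of polynomials $q_{\lambda}$ in which $\lambda$ has at most $r$ parts. Each $q_{\lambda}$ is monic of degree $d$, so there are $\delta_d$ terms. Since $\delta_0 = 1$, exactly one term has $|\lambda| = d$. Thus $\delta_{\B}(t)$ lies in the polyhedron.

Conversely, let $\lambda$ have $\ell \leq r$ parts. If $|\lambda| = d$, then $q_{\lambda}$ is the $\delta$-polynomial of a direct sum of $\ell$ configurations from Lemma \ref{chain}, with $d + \ell$ elements in total. Suppose that $a = d - |\lambda| > 0$, and put $\lambda_1 = 0$ if $\lambda$ is empty. In the same way, for every positive integer $K$,
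\[
\big( [a] + K t^a [\lambda_1 + 1] \big) [\lambda_2 + 1] \cdots [\lambda_{\ell} + 1]
\]
is the $\delta$-polynomial of a coloop free configuration with $d + \max\{\ell, 1\}$ elements. These polynomials lie on a ray with direction $q_{\lambda}$. Hence $q_{\lambda}$ lies in the recession cone of the closed convex hull.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pairs}]
After deleting coloops, we may assume that $\B$ is coloop free, and then $s = d$ by Theorem \ref{hull}. By the same theorem, it is enough to prove the inequalities when $\sum \delta_i t^i = q_{\lambda}$.

Let $p = p_{\lambda} = \sum p_m t^m$ and $e = |\lambda|$. A product of symmetric unimodal polynomials with non-negative coefficients is symmetric and unimodal. Hence $\delta_i = p_{d-i}$, and $q_{\lambda}$ is symmetric and unimodal with center $d - e/2 \geq d/2$. This gives $\delta_i \leq \delta_j$ for $i \leq j \leq d - i$.

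We claim that
\begin{equation}\label{step}
(m+1)\, p_{m+1} \leq (d - m)\, p_m \qquad \text{for } 0 \leq m \leq (d-1)/2.
\end{equation}
If $2m + 1 \geq e$, this holds because $p_{m+1} \leq p_m$ and $m + 1 \leq d - m$. Suppose that $2m + 1 < e$. The number $(e - m)p_m - (m+1)p_{m+1}$ is the coefficient of $t^m$ in $ep - (1+t)p'$. By the Leibniz rule, this polynomial is the sum, over the parts $k$ of $\lambda$, of
\[
\sum_{0 \leq a < (k-1)/2} (k - 1 - 2a)\,(t^a - t^{k-1-a})\, g(t), \qquad \text{where } g(t) = p(t)/[k+1].
\]
The polynomial $g$ is symmetric and unimodal of degree $e - k$. We have $m - a > m - k + 1 + a$, and the sum of these two indices is less than $e - k$. Therefore $g_{m-a} \geq g_{m-k+1+a}$, and \eqref{step} follows since $e \leq d$.

By \eqref{step}, the ratio $\delta_i/\binom{d}{i}$ is non-decreasing for $(d-1)/2 \leq i \leq d$. If $i \leq j$ and $i + j > d$, put $i' = \max\{i, d - i\} \leq j$. Then
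\[
\delta_i \Big/ \binom{d}{i} \leq \delta_{i'} \Big/ \binom{d}{i'} \leq \delta_j \Big/ \binom{d}{j},
\]
as required. The $\delta$-polynomials $[d+1]$ and $(1+t)^d$ show that the constant cannot be lowered.
\end{proof}

\begin{proof}[Proof of Theorem \ref{patterns}]
Let $k = \lfloor d/2 \rfloor$. By Lemma \ref{chain}, whenever $1 = u_0 \mid u_1 \mid \cdots \mid u_{d-k}$, the product
\[
\big( [k] + 2t^k \big) \big( u_0 + u_1 t + \cdots + u_{d-k} t^{d-k} \big)
\]
is the $\delta$-polynomial of a coloop free configuration with $d + 2$ elements. Set $u_j = 0$ for $j < 0$ and $j > d - k$. Multiplying by $1 - t$ gives
\[
\delta_i - \delta_{i-1} = u_i + u_{i-k} - 2u_{i-k-1}.
\]
This is positive for $1 \leq i \leq k$. For $d - k < i \leq d$, it is negative, zero or positive if we choose $u_{i-k}/u_{i-k-1}$ to be $1$, $2$ or $3$ respectively. If $d$ is odd, these choices leave $u_1$ free, and taking $u_1 = 2$ gives $\delta_{k+1} > \delta_k$.
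\end{proof}

We now turn to the parity condition. The identity \eqref{code} below is a reduction modulo $2$ of Greene's relation between weight enumerators and Tutte polynomials \cite{Gre}.

\begin{lemma}\label{parity}
If $\B$ is a list of $n$ vectors in $\Z^d$ that spans $\R^d$, then $\tau(E_{\B})$ satisfies the parity condition.
\end{lemma}

\begin{proof}
Let $\mathcal{K} \subseteq \mathbb{F}_2^n$ be the space of linear relations between the reductions of the $b_i$ modulo $2$. The integer $m(I)$ is odd if and only if $I$ is independent modulo $2$. This happens if and only if the number of elements of $\mathcal{K}$ supported in $I$, which is a power of $2$, is odd. Writing $|v|$ for the size of the support of $v$, we obtain
\begin{equation}\label{code}
(1-t)^{n-d}\, \tau(E_{\B}) = \sum_I m(I)\, t^{|I|} (1-t)^{n - |I|} \equiv \sum_{v \in \mathcal{K}} t^{|v|} \pmod 2.
\end{equation}
Suppose that the coefficient of $t^d$ in $\tau(E_{\B})$ is odd. Comparing coefficients of $t^n$ shows that $(1, \ldots, 1) \in \mathcal{K}$. Adding this vector permutes $\mathcal{K}$ and sends $|v|$ to $n - |v|$, so the right hand side of \eqref{code} is palindromic of degree $n$. Dividing by $(1+t)^{n-d}$ in $\mathbb{F}_2[t]$ gives the result.
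\end{proof}

Since $\binom{d}{i}/\binom{d}{i+1} \leq d$, the first part of Theorem \ref{main} follows from Theorem \ref{pairs} and Lemma \ref{parity}.

\section{Lawrence Polytopes with Prescribed $\delta$-Polynomial}\label{construction}

This section is mainly devoted to the proof of the following statement.

\begin{prop}\label{realize}
For each $d \geq 1$ there is a constant $c' \geq 1$ with the following property. Let $E = \sum_{k=0}^d E_k x^k$ be an integer polynomial with $E_0 = 1$ and $E_{k+1} \geq c' E_k$ for $0 \leq k < d$. If $\tau(E)$ satisfies the parity condition, then $E = E_{\B}$ for a configuration $\B$ of rank $d$.
\end{prop}

We first deduce the results of the introduction from it.

\begin{proof}[Proof of Theorem \ref{main}(2) and Corollary \ref{zonotope}]
Let $E = \tau^{-1}(\delta)$, so that $E_k = \sum_{i \leq k} \binom{d-i}{k-i} \delta_i$. If the $\delta_i$ are positive and non-decreasing, then $\delta_k \leq E_k \leq 2^{d+1} \delta_k$. Hence Proposition \ref{realize} applies when $c(d) = 2^{d+1} c'$. The resulting configuration is coloop free because $\delta_d > 0$.

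For the corollary, note that if $\delta = \tau(E)$, then $\delta_d = (-1)^d E(-1)$ and $t^d \delta(1/t) = (-1)^d \tau(E(-1-x))$. So the condition in the corollary is the parity condition for $\tau(E)$. It is necessary by Lemma \ref{parity} and sufficient by Proposition \ref{realize}.
\end{proof}

The case $d = 1$ of the proposition follows from Lemma \ref{chain}, so we assume that $d \geq 2$. We will fix a list in $\Z^{d-1}$ and lift it to $\Z^d$ by choosing a last coordinate for each vector. The list consists of the edges of a graph together with $d$ generic vectors. The last coordinates of the generic vectors will bring $E_{\B}$ within bounded distance of $E$, and those of the edges will remove the error. The lifted edges represent the lift matroid of a gain graph in the sense of Zaslavsky \cite{Zas}.

Let $\A$ be a list in $\Z^{d-1}$, in which zero vectors are allowed. For $w \in \Z^{\A}$, let $\A(w)$ be the list of vectors $(a, w_a)$ in $\Z^d$. For each circuit $C$ of $\A$, let $\gamma_C \in \Z^{\A}$ be a primitive relation with support $C$. It is unique up to sign. For $I \subseteq \A$, we write $m(I)$ for the multiplicity in $\A$, and $m_w(I)$ for that of the corresponding sublist of $\A(w)$.

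\begin{lemma}\label{lift}
If $I$ is independent, then $m_w(I)$ divides $m(I)$ and depends only on $w$ modulo $m(I)$. If $I$ has nullity one and contains the circuit $C$, then $m_w(I) = g(I)\, |\gamma_C \cdot w|$, where $g(I) > 0$ is the greatest common divisor of the minors of $I$ of size $|I| - 1$. If $I$ has nullity at least two, then $m_w(I) = 0$.
\end{lemma}

\begin{proof}
The minors of size $|I|$ that avoid the last row have greatest common divisor $m(I)$, and the others are integer linear forms in $w$. This proves the first claim. If $I$ has nullity one, the former minors vanish. Each of the latter equals $v \cdot w$, where $v$ is the vector of signed maximal minors of $|I| - 1$ rows of $I$. Each such $v$ is an integer multiple of $\gamma_C$, and the greatest common divisor of these multipliers is $g(I)$. The last claim holds because one extra row raises the rank by at most one.
\end{proof}

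We now define $\A$. Let $\Gamma$ be the path through the vertices $1, 2, \ldots, d$ if the coefficient of $t^d$ in $\tau(E)$ is even. If it is odd, let $\Gamma$ be the cycle obtained from this path by adding an edge between $1$ and $d$. Let $G$ be a multigraph on the same vertices with the following distinct edges:
\begin{itemize}
\item one loop $o$;
\item for $2 \leq k \leq d$, two edges $\alpha_k^+$ and $\alpha_k^-$ between $1$ and $k$;
\item for $3 \leq k \leq d$, two edges $\beta_k^+$ and $\beta_k^-$ between $1$ and $k$, and the $k - 1$ edges of a path $P_k$ through $1, 2, \ldots, k$;
\item further non-loop edges, chosen so that the number of edges between any two distinct vertices has the same parity in $G$ as in $\Gamma$.
\end{itemize}
Let $\epsilon_2, \ldots, \epsilon_d$ be a basis of $\Z^{d-1}$ and put $\epsilon_1 = 0$. To an edge $e$ between $i$ and $j$, with $i \leq j$, we attach the vector $a_e = \epsilon_j - \epsilon_i$. These vectors form a totally unimodular matrix whose circuits are the cycles of $G$. Hence $m(I) = 1$ for each forest $I$, and $g(I) = 1$ for each set $I$ of edges containing exactly one cycle. For any multigraph $G'$, we write $E_{G'}(x)$ for the sum of $x^{|I|}$ over its forests.

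Let $U_k$ be the span of $\epsilon_1, \ldots, \epsilon_k$, which has dimension $k - 1$. For $k = 1, \ldots, d$ in turn, choose a lattice point $z_k \in U_k$ that is \emph{generic}. By this we mean that whenever a subspace spanned by some of the vectors $a_e$ and $z_1, \ldots, z_{k-1}$ contains $z_k$, it contains $U_k$. This excludes only finitely many proper subspaces of $U_k$. Note that $z_1 = 0$. Let $Z = (z_1, \ldots, z_d)$, and let $\A$ consist of the $a_e$ and $Z$. By genericity:
\begin{equation}\label{size}
\text{if $z_j$ is the last element of $Z$ in a circuit $C$, then $|C| \geq j$.}
\end{equation}
Moreover, $\{\alpha_2^+, \ldots, \alpha_k^+, z_k\}$ is a circuit of size $k$.

Let $Q$ be a positive common multiple of the non-zero multiplicities $m(I)$ of $\A$, and let $\mu = 2Q$. For $w \in \Z^G$ and $y \in \Z^d$, define
\[
\B(w,y) = \big( (a_e, w_e) \mid e \in G \big) \cup \big( \mu\,(z_k, y_k) \mid 1 \leq k \leq d \big).
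\]
Let $V$ be the group of integer polynomials in $x$ of degree at most $d$ with no constant term. By Lemma \ref{lift},
\begin{equation}\label{expand}
E_{\B(w,y)} = \Pi(w,y) + \sum_C |\gamma_C \cdot (w,y)|\, F_C, \qquad F_C = \sum_{I \supseteq C} \mu^{|I \cap Z|} g(I)\, x^{|I|}.
\end{equation}
Here $C$ varies over the circuits of $\A$, the sets $I$ have nullity one, and $\Pi(w,y)$ is the contribution of the independent sets of $\A$. These polynomials have the following properties.
\begin{enumerate}[(a)]
\item $\Pi(w,y)$ depends only on $(w,y)$ modulo $Q$, and $\Pi(w,y) - E_G \in \mu V$.
\item $F_C \in V$, and its lowest term is a positive multiple of $x^{|C|}$. If $C$ is a cycle of $G$, the lowest term is $x^{|C|}$. Otherwise, $F_C \in \mu V$.
\end{enumerate}

We next choose a region on which the absolute values in \eqref{expand} can be removed. Let $w^*$ be a generic point of the subspace of $\R^G$ defined by
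\[
w_{\alpha_k^+} = w_{\alpha_k^-} \quad (2 \leq k \leq d), \qquad w_{\beta_k^+} = w_{\beta_k^-} = \sum_{e \in P_k} w_e \quad (3 \leq k \leq d).
\]
For a cycle $C$, we have $\gamma_C \cdot w^* = 0$ exactly when $\gamma_C$ is a sum of relations supported on the subgraphs $\{\alpha_k^+, \alpha_k^-\}$ and $P_k \cup \{\beta_k^+, \beta_k^-\}$. These subgraphs are edge-disjoint, so $C$ must then lie in one of them. Thus the cycles with $\gamma_C \cdot w^* = 0$ are
\[
D_k = \{\alpha_k^+, \alpha_k^-\}, \qquad D_k' = \{\beta_k^+, \beta_k^-\}, \qquad C_k^{\pm} = P_k \cup \{\beta_k^{\pm}\}.
\]
Perturb $w^*$ by adding a small positive number on all edges $\alpha_k^+, \beta_k^+$ and subtracting it on all edges $\alpha_k^-, \beta_k^-$. At the perturbed point no form $\gamma_C$ with $C \subseteq G$ vanishes, and those that are non-zero at $w^*$ keep their signs.

For $C \subseteq G$, choose the sign of $\gamma_C$ so that it is positive at the perturbed point. Let $\Omega \subseteq \R^G$ be the non-empty open cone on which all these forms are positive. For a circuit $C$ meeting $Z$, choose the sign of $\gamma_C$ so that the last element of $Z$ in $C$ has a positive coefficient. There is then a constant $\kappa \geq 1$ such that all the numbers $\gamma_C \cdot (w,y)$ are positive whenever
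\begin{equation}\label{region}
w \in \Omega, \qquad y_1 \geq \kappa \max_e |w_e|, \qquad y_{k+1} \geq \kappa\, y_k \quad (1 \leq k < d).
\end{equation}
On this region we have $E_{\B(w,y)} = \Pi(w,y) + L(w,y)$, where $L$ is the homomorphism
\[
L \colon \Z^G \times \Z^d \to V, \qquad L(w,y) = \sum_C \big(\gamma_C \cdot (w,y)\big) F_C.
\]
Let $\Lambda = L(\Z^G \times \{0\})$, and write $\one_e$ for the basis vector of $\Z^G$ indexed by $e$.

\begin{lemma}\label{even}
The group $\Lambda$ contains $2V$.
\end{lemma}

\begin{proof}
Let $e^{\pm}$ be one of the pairs $\alpha_k^{\pm}$ or $\beta_k^{\pm}$. We compute $L(\one_{e^+} - \one_{e^-}, 0)$. The only circuit containing both edges is $\{e^+, e^-\}$. It contributes $2F_{D_k}$, since $F_{D_k'} = F_{D_k}$.

The edges $e^+$ and $e^-$ carry the same vector. Interchanging them therefore matches each circuit $C^+$ containing only $e^+$ with a circuit $C^-$ containing only $e^-$. We have $F_{C^+} = F_{C^-}$, and the interchange takes $\gamma_{C^+}$ to $\pm \gamma_{C^-}$. If these circuits meet $Z$, the sign is $+$ by our normalization. If they are cycles and $\gamma_{C^+} \cdot w^* \neq 0$, the sign is again $+$, because the interchange fixes $w^*$. In both cases the contributions of $C^+$ and $C^-$ cancel.

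The only remaining circuits are $C_k^+$ and $C_k^-$, which occur when $e^{\pm} = \beta_k^{\pm}$. The coefficient of $\beta_k^{\pm}$ in $\gamma_{C_k^{\pm}}$ is $\pm 1$, so each of them contributes $F_{C_k^+}$. We conclude that
\[
L(\one_{\alpha_k^+} - \one_{\alpha_k^-}, 0) = 2F_{D_k}, \qquad L(\one_{\beta_k^+} - \one_{\beta_k^-}, 0) = 2F_{D_k} + 2F_{C_k^+}.
\]
Also $L(\one_o, 0) = \pm F_{\{o\}}$. By (b), the polynomials $F_{\{o\}}, F_{D_2}, F_{C_3^+}, \ldots, F_{C_d^+}$ have lowest terms $x, x^2, \ldots, x^d$. They form a basis of $V$, and twice each of them lies in $\Lambda$.
\end{proof}

The next lemma is where the parity condition is used.

\begin{lemma}\label{odd}
The group $\Lambda$ contains $E - E_G$.
\end{lemma}

\begin{proof}
By Lemma \ref{even}, we may work modulo $2$. Since $\mu$ is even, $L(\one_e, 0)$ is congruent to the sum of $x^{|I|}$ over those $I \subseteq G$ that contain exactly one cycle, this cycle passing through $e$. For $e = o$, the sum is $xE_G$. For $e = \alpha_k^+$, the set $I \smallsetminus e$ varies over the forests of $G \smallsetminus e$ that connect $1$ to $k$. In this case the sum is
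\[
x(E_{G \smallsetminus e} - E_{G/e}) = xE_G - x(1+x)E_{G/e}.
\]

Modulo $2$, the forest polynomial of a multigraph depends only on the parities of the edge multiplicities. Hence $E_G \equiv E_{\Gamma}$ and $E_{G/e} \equiv E_{\Gamma_j}$, where $j = k - 1$ and $\Gamma_j$ is obtained from $\Gamma$ by identifying the vertices $1$ and $j + 1$. It is therefore enough to show that, modulo $2$, the polynomial $\tau(E) - \tau(E_{\Gamma})$ lies in the span of
\[
\theta_j = \tau\big( x(1+x) E_{\Gamma_j} \big), \qquad 1 \leq j \leq d - 1.
\]
To compute these, we use that a cycle of length $j$ has forest polynomial $(1+x)^j - x^j$.

Suppose that $\Gamma$ is the path. Then $\Gamma_j$ is a cycle of length $j$ with a path attached, and we find $\tau(E_{\Gamma}) = 1 - t$ and $\theta_j = t[j]$. The $\theta_j$ have the same span as $t, \ldots, t^{d-1}$. This suffices, since $\tau(E)$ has constant term $1$ and an even coefficient of $t^d$.

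Suppose that $\Gamma$ is the cycle. Then $\Gamma_j$ consists of two cycles of lengths $j$ and $d - j$ with a common vertex, and we find $\tau(E_{\Gamma}) = 1 - t^d$ and $\theta_j = t[j][d-j]$. With $\theta_0 = 0$, we have
\[
\theta_j - \theta_{j-1} = t^j + t^{j+1} + \cdots + t^{d-j} \qquad (1 \leq j \leq d/2).
\]
These polynomials span the space of all $\sum_{i=1}^{d-1} c_i t^i$ with $c_i = c_{d-i}$. By the parity condition, $\tau(E) - (1 - t^d)$ lies in this space modulo $2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{realize}]
Write $L(0,y) = \sum_k y_k L_k$. By (b), each $L_k$ lies in $2V$. By \eqref{size}, a circuit containing $z_k$ has size at least $k$, and if its size is $k$, then $z_k$ is its last element in $Z$. There is at least one such circuit of size $k$. By (b) and our choice of signs, the lowest term of $L_k$ is therefore $\sigma_k x^k$ for some integer $\sigma_k > 0$.

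Let $\mathcal{R}$ be the finite set of $\rho \in 2V$ whose coefficient of $x^k$ lies in $[0, \sigma_k)$ for each $k$. By Lemma \ref{even}, we may choose $v_{\rho} \in \Z^G$ with $L(v_{\rho}, 0) = \rho$ for each $\rho \in \mathcal{R}$. The cone $\Omega$ contains arbitrarily large balls. So in each class of $\Z^G/\mu\Z^G$ we may choose a representative $w^0$ such that $w^0 + Qv_{\rho} \in \Omega$ for all $\rho \in \mathcal{R}$. All the choices made so far depend only on $d$ and on which of the two graphs $\Gamma$ is used.

By Lemma \ref{odd}, one of the representatives $w^0$ satisfies $E - E_G - L(w^0, 0) \in \mu V$. Since $\mu = 2Q$, it follows from (a) that
\[
\Delta = \frac{1}{Q} \big( E - \Pi(w^0, 0) - L(w^0, 0) \big) \in 2V.
\]
Dividing with remainder by $\sigma_1, \ldots, \sigma_d$ in turn, we may write $\Delta = \sum_k u_k L_k + \rho$ with $u \in \Z^d$ and $\rho \in \mathcal{R}$. Set $w = w^0 + Qv_{\rho}$ and $y = Qu$. Then $(w,y) \equiv (w^0, 0)$ modulo $Q$, and so
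\begin{equation}\label{solved}
\Pi(w,y) + L(w,y) = \Pi(w^0, 0) + L(w^0, 0) + Q\Delta = E.
\end{equation}

It remains to verify \eqref{region}. The vector $w$ lies in a fixed finite subset of $\Omega$, and $\Pi$ takes finitely many values. Comparing coefficients of $x^k$ in \eqref{solved} gives
\[
\sigma_k y_k = E_k + O(1 + |y_1| + \cdots + |y_{k-1}|),
\]
with implied constants depending only on $d$. By induction on $k$ and the growth hypothesis, $\sigma_k y_k = E_k (1 + O(1/c'))$. Since $E_1 \geq c'$ and $E_{k+1} \geq c' E_k$, the conditions \eqref{region} hold once $c'$ is large enough in terms of $d$. Hence $E_{\B(w,y)} = E$.

Finally, $w_o \neq 0$ because $w \in \Omega$. Replace the vector $(0, w_o)$ by $|w_o|$ copies of $(0,1)$, which does not change $E_{\B(w,y)}$. The resulting vectors are all non-zero. They generate $\Z^d$, because $a_{\alpha_k^+} = \epsilon_k$ for $2 \leq k \leq d$.
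\end{proof}

We finish by showing that, under the hypotheses of Theorem \ref{sparse}, every configuration arises from a lift with too few free parameters.

\begin{proof}[Proof of Theorem \ref{sparse}]
All implied constants may depend on $d$, $\varepsilon$ and $R$. Let $\B$ be as in the theorem and write $E_{\B} = \sum E_k x^k$. By \eqref{transform}, we have $E_k = O(T)$ for all $k$, as well as
\[
E_1 = T + d, \qquad E_2 = \delta_2 + (d-1)\delta_1 + \binom{d}{2} \leq (2d - 2 - \varepsilon)T + O(1).
\]
Without changing $E_{\B}$, we may assume that all vectors in $\B$ are primitive and that parallel vectors are equal. Then $n = T + d$.

Let $b$ be a vector that occurs the largest number of times, say $a$ times, and put $n' = n - a$. Counting non-parallel pairs gives $E_2 \geq nn'/2$. Hence $n' = O(1)$ and $a = T + O(1)$. Since also $E_2 \geq an'$, we get $n' \leq 2d - 3$ for large $T$.

Choose coordinates with $b = (0, \ldots, 0, 1)$. The other $n'$ vectors form a lift $\A(w)$ of a list $\A$ that generates $\Z^{d-1}$, and
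\[
E_{\B} = E_{\A(w)} + a\,x\,E_{\A}.
\]
Comparing coefficients of $x^d$ shows that all maximal minors of $\A$ are $O(1)$. Put a maximal independent sublist of $\A$ in Hermite normal form and apply Cramer's rule to the other vectors. This shows that, after a change of basis of $\Z^{d-1}$, there are only $O(1)$ possibilities for $\A$.

Fix $\A$. This determines $a = T + d - n'$. If $w - w'$ vanishes on all relations of $\A$, then it is induced by a homomorphism $\Z^{d-1} \to \Z$, and so $\A(w)$ and $\A(w')$ differ by an automorphism of $\Z^d$. The space of relations has dimension $n' - d + 1 \leq d - 2$ and has a basis consisting of vectors $\gamma_C$. Hence $E_{\B}$ is determined by at most $d - 2$ integers $\gamma_C \cdot w$. By Lemma \ref{lift}, each of them satisfies $|\gamma_C \cdot w| \leq E_{|C|} = O(T)$. This leaves $O(T^{d-2})$ possibilities for $\delta_{\B}(t)$.
\end{proof}

\begin{thebibliography}{99}

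\bibitem{BJJ}
Matthias Beck, Ellinor Janssen, and Katharina Jochemko, \emph{Lattice zonotopes of degree 2}, arXiv:2204.13036, 2022.

\bibitem{BJM}
Matthias Beck, Katharina Jochemko, and Emily McCullough, \emph{$h^*$-polynomials of zonotopes}, Trans. Amer. Math. Soc. \textbf{371} (2019), 2021--2042.

\bibitem{BD}
Roger Bielawski and Andrew~S. Dancer, \emph{The geometry and topology of toric hyperk\"ahler manifolds}, Comm. Anal. Geom. \textbf{8} (2000), 727--760.

\bibitem{BC}
Jason~I. Brown and Charles~J. Colbourn, \emph{Roots of the reliability polynomial}, SIAM J. Discrete Math. \textbf{5} (1992), 571--585.

\bibitem{Cha}
Manoj~K. Chari, \emph{Two decompositions in topological combinatorics with applications to matroid complexes}, Trans. Amer. Math. Soc. \textbf{349} (1997), 3925--3943.

\bibitem{DM}
Michele D'Adderio and Luca Moci, \emph{Ehrhart polynomial and arithmetic Tutte polynomial}, European J. Combin. \textbf{33} (2012), 1479--1483.

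\bibitem{Dal}
Aaron Dall, \emph{Matroids: $h$-vectors, zonotopes, and Lawrence polytopes}, Ph.D. thesis, Universitat Polit\`ecnica de Catalunya, 2015.

\bibitem{GH}
Rebecca~F. Goldin and Megumi Harada, \emph{Orbifold cohomology of hypertoric varieties}, arXiv:math/0607421, 2006.

\bibitem{Gre}
Curtis Greene, \emph{Weight enumeration and the geometry of linear codes}, Studies in Appl. Math. \textbf{55} (1976), 119--128.

\bibitem{HS}
Tam\'as Hausel and Bernd Sturmfels, \emph{Toric hyperk\"ahler varieties}, Doc. Math. \textbf{7} (2002), 495--534.

\bibitem{Huh}
June Huh, \emph{$h$-vectors of matroids and logarithmic concavity}, Adv. Math. \textbf{270} (2015), 49--59.

\bibitem{JT}
Yunfeng Jiang and Hsian-Hua Tseng, \emph{The orbifold Chow ring of hypertoric Deligne--Mumford stacks}, arXiv:math/0512199, 2005.

\bibitem{Len}
Matthias Lenz, \emph{Stanley--Reisner rings for quasi-arithmetic matroids}, arXiv:1709.03834, 2017.

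\bibitem{Stan}
Richard~P. Stanley, \emph{A zonotope associated with graphical degree sequences}, Applied geometry and discrete mathematics, DIMACS Ser. Discrete Math. Theoret. Comput. Sci., vol.~4, Amer. Math. Soc., 1991, pp.~555--570.

\bibitem{Sta}
Alan Stapledon, \emph{Ehrhart theory for Lawrence polytopes and orbifold cohomology of hypertoric varieties}, arXiv:0806.4669, 2008.

\bibitem{Swa}
Ed Swartz, \emph{Lower bounds for $h$-vectors of $k$-CM, independence and broken circuit complexes}, arXiv:math/0408343, 2004.

\bibitem{Zas}
Thomas Zaslavsky, \emph{Biased graphs. II. The three matroids}, J. Combin. Theory Ser. B \textbf{51} (1991), 46--72.

\end{thebibliography}

\end{document}
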